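\documentclass[a4paper]{article}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand*{\di}{\, d}
\newcommand*{\ev}{\ensuremath{\mathbf{E}}}
\newcommand*{\pr}{\ensuremath{\mathbf{P}}}
\newcommand*{\law}{\ensuremath{\overset{\mathsf{d}}{=}}}

\begin{document}

\title{A mean value inequality for the exponential functional of
random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\maketitle

\begin{abstract}
Szabados and Sz\'ekely proved that the exponential functionals of
rescaled simple random walks, and their reciprocals, converge in $L^p$
to their Brownian counterparts, and that the limit has the reciprocal
gamma law found by Dufresne. We give a short proof of their whole
theorem. The mean value theorem, applied to the first step of the
walk, bounds the ratio of two consecutive negative moments from both
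sides, and the two bounds have the same limit. This one inequality
identifies the limit law and gives uniform integrability of the
reciprocals. The limit law in turn controls the infinite time horizon.
No stochastic calculus, maximal inequality or special coupling of the
walks is needed.
\end{abstract}

\renewcommand{\thefootnote}{\alph{footnote}}
\footnotetext{2020 \emph{MSC.} Primary 60F25. Secondary 60G50, 60J65.}

\section{Introduction}

The payoff of an Asian option depends on a time integral of the stock
price, which in the Black--Scholes model is the exponential of a
Brownian motion (BM) with drift. Over an infinite horizon the law of
such an integral is explicit. If $B$ is a standard BM and $\nu > 0$,
then
\begin{equation} \label{eq:I}
\mathcal{I} = \int_0^{\infty} e^{B(t) - \nu t} \di t
\law \frac{2}{Z_{2\nu}} ,
\end{equation}
where $Z_{2\nu}$ has the gamma density
$x^{2\nu-1} e^{-x} / \Gamma(2\nu)$, $x > 0$, and $\law$ stands for
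equality in law. This identity is due to Dufresne \cite{Dufresne};
another proof was given by Yor \cite{Yor}.

Szabados and Sz\'ekely \cite{SzSz} approached (\ref{eq:I}) through
random walks (RWs). For each $m \ge 0$ let $(S_m(k), k \ge 0)$ be a
simple, symmetric RW started at $0$ and interpolated linearly. Put
\begin{equation} \label{eq:Y}
h = 2^{-2m}, \qquad B_m(t) = \sqrt{h} \, S_m(t/h), \qquad
Y_m = h \sum_{k=0}^{\infty} e^{B_m(kh) - \nu kh} .
\end{equation}
Their main result \cite[Theorem 3]{SzSz} concerns walks for which
$B_m \to B$ a.s., uniformly on bounded intervals. It says that
$Y_m^{-1} \to \mathcal{I}^{-1}$ in $L^p$ for all real $p \ge 1$, that
(\ref{eq:I}) holds, and that $Y_m \to \mathcal{I}$ in $L^p$ for
integers $1 \le p < 2\nu$. Their proof begins with a.s.\ convergence,
obtained from a strong approximation and the law of the iterated
logarithm. It then computes the positive moments, and treats the
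negative ones by a series expansion with a remainder estimate. Two
further arguments bound the first negative moment and find its limit.

The shortest proofs of (\ref{eq:I}) known to us work in continuous
time. One uses time reversal and It\^o's formula, and finds the
invariant law of a diffusion, see \cite[Section 5.1]{Chhaibi}. The one
closest to this paper is by Bertoin and Yor \cite{BY02},
\cite[Theorem 3 and Section 4.1]{BY05}; see also \cite{CPY} for
positive moments. They show by a first passage estimate that
$\mathcal{I}$ has negative moments of all orders. Then they
differentiate $\left(\int_t^{\infty} e^{B(u) - \nu u} \di u
\right)^{-r}$ to get a recursion for these moments, and start the
recursion by letting $r \to 0$. These proofs say nothing about $Y_m$.
To obtain the theorem of \cite{SzSz} from either of them, one still
has to control, uniformly in $m$, the tail of the series in
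(\ref{eq:Y}), the negative moments of $Y_m$, and its positive moments.

Here the identity (\ref{eq:I}) and the first two of these three tasks
are settled together by one inequality between bounded random
variables. The third takes one line. The inequality is a one-step
analogue of the computation of Bertoin and Yor, and we borrow their
device of letting $r \to 0$. The plan of studying ratios of negative
moments through self-similarity, and the use of Minkowski's inequality
for positive moments, come from \cite{SzSz}. We add two observations.
First, \emph{both} bounds given by the mean value theorem have
expectations that are explicit multiples of the same moment, so there
is no remainder to estimate. Second, if the limit law is found
\emph{before} the convergence to $\mathcal{I}$, then the tail of the
series needs no estimate either, since it is a small multiple of a
copy of $Y_m$.

In Section 2 we prove the inequality and find the limit law of $Y_m$.
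In Section 3 we deduce the theorem of Szabados and Sz\'ekely, with its
last part extended to all real $1 \le p < 2\nu$. Section 4 is a
supplement, which recovers their a.s.\ convergence by the same method.

\section{The negative moments of the discrete functional}

By the strong law of large numbers, $B_m(t)/t \to 0$ and
$B(t)/t \to 0$ a.s.\ as $t \to \infty$. Hence $h \le Y_m < \infty$ and
$0 < \mathcal{I} < \infty$ a.s. If $T$ is a positive integer multiple
of $h$, then cutting the series (\ref{eq:Y}) at time $T$ gives
\begin{equation} \label{eq:cut}
Y_m = A_m(T) + e^{B_m(T) - \nu T} R_m(T), \qquad
A_m(T) = h \sum_{0 \le k < T/h} e^{B_m(kh) - \nu kh} .
\end{equation}
Here $R_m(T)$ is the functional (\ref{eq:Y}) of the restarted walk
$B_m(T + \cdot) - B_m(T)$. So it has the law of $Y_m$ and is
independent of $B_m(T)$. For $T = h$ this is the
\emph{self-similarity}
\begin{equation} \label{eq:self}
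Y_m = h + \xi R, \qquad \xi = e^{B_m(h) - \nu h}, \qquad R = R_m(h) .
\end{equation}

For $r \ge 0$ write $z_m(r) = \ev(Y_m^{-r}) \in (0, h^{-r}]$, and for
real $r$ let
\[
\mu_m(r) = \ev(\xi^{-r}) = e^{r \nu h} \cosh(r \sqrt{h}), \qquad
c_m(r) = \frac{\mu_m(r) - 1}{rh} ,
\]
where $c_m(0) = \nu$ is defined by continuity. For fixed $r$, as
$m \to \infty$,
\begin{equation} \label{eq:limits}
\mu_m(r) \to 1, \qquad c_m(r) \to \nu + \frac{r}{2} .
\end{equation}

\begin{lem} \label{le:mean}
For all $m \ge 0$ and $r \ge 0$,
\begin{equation} \label{eq:mean}
z_m(r+1) \le c_m(r) \, z_m(r) \le \mu_m(r+1) \, z_m(r+1) .
\end{equation}
\end{lem}

\begin{proof}
Let $r > 0$. By (\ref{eq:self}) the interval $[\xi R, Y_m]$ has length
$h$, so the mean value theorem for $y \mapsto y^{-r}$ gives
\[
Y_m^{-r-1} \le \frac{(\xi R)^{-r} - Y_m^{-r}}{rh}
\le (\xi R)^{-r-1} .
\]
All terms are bounded. Since $R \law Y_m$ is independent of $\xi$,
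taking expectations gives (\ref{eq:mean}). The case $r = 0$ follows by
bounded convergence as $r \searrow 0$.
\end{proof}

We use the method of moments in its textbook form
\cite[Theorems 30.1 and 30.2]{Billingsley}: if $V$ has a finite moment
generating function near $0$ and $\ev(V_m^p) \to \ev(V^p)$ for all
integers $p \ge 1$, then $V_m \to V$ in law.

\begin{lem} \label{le:law}
As $m \to \infty$, $\ev(Y_m^{-p})$ has a finite limit for every
integer $p \ge 1$, and $Y_m \to 2/Z_{2\nu}$ in law.
\end{lem}

\begin{proof}
By (\ref{eq:limits}) and (\ref{eq:mean}),
$z_m(r+1)/z_m(r) \to \nu + r/2$ for each $r \ge 0$. Since
$z_m(0) = 1$,
\[
\ev(Y_m^{-p}) \to \prod_{r=0}^{p-1} \left(\nu + \frac{r}{2}\right)
= \frac{\Gamma(2\nu + p)}{2^p \, \Gamma(2\nu)}
= \ev\left((Z_{2\nu}/2)^p\right) .
\]
The gamma law has a finite moment generating function near $0$, so
$Y_m^{-1} \to Z_{2\nu}/2$ in law. As $Z_{2\nu} > 0$ a.s., we may take
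reciprocals.
\end{proof}

\section{Convergence to the exponential functional of BM}

So far the joint law of the walks has played no role. From now on they
are defined on the same probability space as $B$, and we assume only
that
\begin{equation} \label{eq:conv}
B_m \to B \quad \mbox{a.s., uniformly on bounded intervals.}
\end{equation}

\begin{lem} \label{le:prob}
Under (\ref{eq:conv}), $Y_m \to \mathcal{I}$ in probability.
\end{lem}

\begin{proof}
Put $\rho(V) = \ev(\min(|V|, 1))$. This functional is subadditive, and
the claim is that $\rho(Y_m - \mathcal{I}) \to 0$. Fix an integer
$T \ge 1$ in (\ref{eq:cut}). By (\ref{eq:conv}) and the continuity of
$B$, the Riemann sums $A_m(T)$ tend a.s.\ to
$\int_0^T e^{B(t) - \nu t} \di t$. The pair $(B_m(T), R_m(T))$ has
independent coordinates. So by Lemma \ref{le:law} it tends in law to
$(B(T), 2/Z_{2\nu})$, with $Z_{2\nu}$ taken independent of $B$. Hence
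\[
\limsup_{m \to \infty} \rho(Y_m - \mathcal{I})
\le \rho\left(\int_T^{\infty} e^{B(t) - \nu t} \di t \right)
+ \rho\left(e^{B(T) - \nu T} \frac{2}{Z_{2\nu}} \right) .
\]
As $T \to \infty$, both random variables on the right tend to $0$
a.s., so both terms tend to $0$.
\end{proof}

We can now prove the main theorem. We use Vitali's convergence
theorem: if $V_m \to V$ in probability and
$\sup_m \ev(|V_m|^q) < \infty$, then $V \in L^q$ and $V_m \to V$ in
$L^p$ for $1 \le p < q$. In particular, $\ev(|V_m|^p) \to \ev(|V|^p)$.

\begin{thm}[Szabados and Sz\'ekely] \label{th:main}
Let $\nu > 0$, let $B_m$ and $Y_m$ be given by (\ref{eq:Y}), and
assume (\ref{eq:conv}). Then, as $m \to \infty$:

(a) for every real $p \ge 1$, $Y_m^{-1} \to \mathcal{I}^{-1}$ in $L^p$
and $\ev(Y_m^{-p}) \to \ev(\mathcal{I}^{-p}) < \infty$;

(b) $\mathcal{I} \law 2/Z_{2\nu}$;

(c) for every real $p$ with $1 \le p < 2\nu$, $Y_m \to \mathcal{I}$ in
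$L^p$ and $\ev(Y_m^p) \to \ev(\mathcal{I}^p) < \infty$.
\end{thm}

\begin{proof}
By Lemma \ref{le:prob}, $Y_m \to \mathcal{I}$ and
$Y_m^{-1} \to \mathcal{I}^{-1}$ in probability. The first statement of
Lemma \ref{le:law} and Vitali's theorem give (a). The second statement
of Lemma \ref{le:law} gives (b).

For (c), choose $q \in (p, 2\nu)$ and put $\delta = \nu - q/2 > 0$.
Since $\cosh x \le e^{x^2/2}$, we have $\|\xi\|_q \le e^{-\delta h}$.
The $k$th term of the series in (\ref{eq:Y}) is a product of $k$
independent copies of $\xi$, so by Minkowski's inequality
\[
\|Y_m\|_q \le h \sum_{k=0}^{\infty} e^{-\delta kh}
\le 1 + \frac{1}{\delta} \qquad (m \ge 0) .
\]
Vitali's theorem now gives (c).
\end{proof}

\section{Almost sure convergence of the approximations}

Szabados and Sz\'ekely also show that $Y_m \to \mathcal{I}$ a.s.\ for
the nested RWs constructed in \cite{Szabados}. We did not need this
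fact, but it too follows from (\ref{eq:cut}) and the mean value
theorem. Their proof rests on an error bound for the construction,
\cite[Lemma 4]{Szabados} in the form quoted in \cite[Section 4]{SzSz}:
a.s., for all large $m$ and all $K \ge e$,
\[
\sup_{0 \le t \le K} |B_m(t) - B(t)|
\le K^{1/4} (\log K)^{3/4} \, m 2^{-m/2} .
\]
Taking $K = m$ shows that the nested walks satisfy
\begin{equation} \label{eq:rate}
\epsilon_m = \sup_{0 \le t \le m} |B_m(t) - B(t)| \to 0
\qquad \mbox{a.s.}
\end{equation}

\begin{thm} \label{th:as}
For any sequence of walks satisfying (\ref{eq:rate}),
$Y_m \to \mathcal{I}$ a.s.
\end{thm}

\begin{proof}
Fix $0 < s < \min(1, 2\nu)$. Then
$\mu_m(-s) \le e^{-sh(\nu - s/2)} < 1$, so by subadditivity of $y^s$
we have $\ev(Y_m^s) \le h^s \sum_{k \ge 0} \mu_m(-s)^k < \infty$. The
mean value theorem gives $Y_m^s - (\xi R)^s \le sh (\xi R)^{s-1}$, and
therefore
\[
c_m(-s) \, \ev(Y_m^s) \le \mu_m(1-s) \, z_m(1-s) .
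\]
Here $z_m(1-s) \le 1 + z_m(1) \le 1 + \nu$ by Lemma \ref{le:mean}, so
$\sup_m \ev(Y_m^s) < \infty$ by (\ref{eq:limits}).

Now take $T = m$ in (\ref{eq:cut}). By Markov's inequality and the
Borel--Cantelli lemma, a.s.\ $R_m(m) \le e^{\nu m/2}$ for all large
$m$. Since $B_m(m)/m \to 0$ by (\ref{eq:rate}), the second term of
(\ref{eq:cut}) tends to $0$ a.s. In the first term, the exponent
$B_m(kh) - \nu kh$ differs from $B(t) - \nu t$ by at most
$\epsilon_m + \sqrt{h} + \nu h$ for $kh \le t \le (k+1)h$. So the
ratio of $A_m(m)$ to $\int_0^m e^{B(t) - \nu t} \di t$ tends to $1$,
and $A_m(m) \to \mathcal{I}$ a.s.
\end{proof}

Finally, assumption (\ref{eq:conv}) alone does not imply a.s.\
convergence. To see this, start from walks satisfying (\ref{eq:rate}).
By Lemma \ref{le:law}, $\pr(Y_m > x)$ has a positive limit for every
$x$. So there are integers $T_m \le m$ tending to infinity so slowly
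that $\sum_m \pr(Y_m > e^{2\nu T_m}) = \infty$. Replace the steps of
$B_m$ after time $T_m$ by fresh ones, independently for each $m$. The
new walks still satisfy (\ref{eq:conv}), and $B_m(T_m)/T_m \to 0$ a.s.
By the second Borel--Cantelli lemma, a.s.\ $R_m(T_m) > e^{2\nu T_m}$
infinitely often, so (\ref{eq:cut}) gives $\limsup_m Y_m = \infty$
a.s. Thus a proof that passes through a.s.\ convergence must restrict
the coupling, whereas Sections 2 and 3 cover every coupling that
satisfies (\ref{eq:conv}).

\begin{thebibliography}{9}

\bibitem{BY02}
Bertoin, J. and Yor, M. (2002). On the entire moments of self-similar
Markov processes and exponential functionals of L\'evy processes.
\emph{Ann. Fac. Sci. Toulouse Math.} (6) \textbf{11}, 33--45.

\bibitem{BY05}
Bertoin, J. and Yor, M. (2005). Exponential functionals of L\'evy
processes. \emph{Probab. Surveys} \textbf{2}, 191--212.

\bibitem{Billingsley}
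Billingsley, P. (1995). \emph{Probability and Measure}, 3rd edition.
Wiley, New York.

\bibitem{CPY}
Carmona, P., Petit, F. and Yor, M. (1997). On the distribution and
asymptotic results for exponential functionals of L\'evy processes. In
\emph{Exponential Functionals and Principal Values Related to Brownian
Motion}, ed. M. Yor. Bibl. Rev. Mat. Iberoamericana, Madrid.

\bibitem{Chhaibi}
Chhaibi, R. (2014). Beta-gamma algebra identities and Lie-theoretic
exponential functionals of Brownian motion. arXiv:1404.7029.

\bibitem{Dufresne}
Dufresne, D. (1990). The distribution of a perpetuity, with
applications to risk theory and pension funding. \emph{Scand.
Actuarial J.}, 39--79.

\bibitem{Szabados}
Szabados, T. (1996). An elementary introduction to the Wiener process
and stochastic integrals. \emph{Studia Sci. Math. Hungar.}
\textbf{31}, 249--297.

\bibitem{SzSz}
Szabados, T. and Sz\'ekely, B. (2003). An exponential functional of
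random walks. \emph{J. Appl. Probab.} \textbf{40}, 413--426.
arXiv:1008.1512.

\bibitem{Yor}
Yor, M. (1992). Sur certaines fonctionnelles exponentielles du
mouvement brownien r\'eel. \emph{J. Appl. Probab.} \textbf{29},
202--208.

\end{thebibliography}

\end{document}
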